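\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ho}{H}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ktac}{\K_{\rm tac}}
\newcommand{\Kb}{\K^{\rm b}}
\newcommand{\Kmb}{\K^{-,\rm b}}
\newcommand{\Dsg}{\mathbf{D}^{\rm b}_{\rm sg}}
\newcommand{\DG}{\mathbf{D}^{\rm b}_{\rm G}}
\newcommand{\rad}{\mathfrak{r}}

\begin{document}

\title{A short proof of the Gorenstein defect theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

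\begin{abstract}
A theorem of Bergh, Jorgensen and Oppermann states that the totally acyclic
complexes embed in the singularity category, and that for Artin rings and
commutative Noetherian local rings the embedding is dense exactly when the ring
is Gorenstein. We give a short and self-contained proof. The embedding comes
from one Verdier quotient, and the Gorenstein property from one mapping cone
and the vanishing of one Tor group. No duality is needed, so the argument
applies to all two-sided Artin rings.
\end{abstract}

\maketitle

\section{Introduction}

Over a Gorenstein ring, the projective resolution of a finitely generated
module agrees in high degrees with a totally acyclic complex. This underlies
Buchweitz's description of the singularity category of such a ring
(cf.\ \cite[Theorem 4.4.1]{Buchweitz}). For any left Noetherian ring $A$,
Bergh, Jorgensen and Oppermann showed in \cite[Theorem 3.1]{BJO} that brutal
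truncation gives a fully faithful triangle functor
$$\beta \colon \Ktac(\proj A) \to \Dsg(A) = \Kmb(\proj A)/\Kb(\proj A).$$
Their main result, \cite[Theorem 3.6]{BJO}, is that an Artin ring or a
commutative Noetherian local ring is Gorenstein precisely when $\beta$ is dense.

In this paper, we give short proofs of both statements; they appear below as
Theorems \ref{truncation} and \ref{Gorenstein}. We work modulo all \emph{left
bounded} complexes. There a complex is isomorphic to its truncation, and the
formal properties of $\beta$ are inherited from the quotient functor. Moreover,
an isomorphism from a totally acyclic complex to the resolution of a module $M$
is an actual chain map, whose cone embeds $M$ in a module of finite projective
dimension. Both selfinjective dimensions are then bounded by means of these
embeddings.

The delicate point in the theorem is that density concerns left modules,
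whereas the conclusion is two-sided. The proof in \cite{BJO} shows that
finitely generated injective modules have finite projective dimension, and then
changes sides through a duality between finitely generated left and right
modules. Such a duality exists for Artin algebras, but not for every Artin ring.
Another route first translates density into finiteness of Gorenstein dimensions
(cf.\ \cite[Theorem 6.9]{Beligiannis}, and \cite{IyamaYang, DiLiuWei} for later
approaches to Buchweitz's equivalence). One then applies
\cite[Theorem (4.20)]{AuslanderBridger} for local rings, \cite{Hoshino} for
Artin algebras, or \cite[Theorem 1.4]{HuangHuang} in general.

The last of these is closest to our argument. Huang and Huang also change sides
by embedding modules in modules of bounded projective dimension. They do so by
way of Iwanaga's formula for the flat dimension of injective modules, the
flatness of products of flat modules, and a direct limit construction
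(cf.\ \cite[Lemmas 3.7 and 3.8]{HuangHuang}). We replace these three steps by
the vanishing of a Tor group, applied to the transpose of a syzygy. The idea of
testing embeddings on such a transpose comes from
\cite[Proposition (2.6)]{AuslanderBridger}, and was used for commutative local
rings by Takahashi, Yassemi and Yoshino in \cite{TYY}.

The ingredients are thus classical, and what we contribute is the short path
through them. It involves no Gorenstein dimensions, stable module categories or
approximation theory. Beyond elementary homological algebra and the description
of morphisms in a Verdier quotient, it uses only Krull's intersection theorem.
In Section \ref{defect} we deduce the formulation in terms of the Gorenstein
defect category, and close with an Artin ring for which $\beta$ is dense although
no duality exists.

\section{Preliminaries}

Fix an additive category $\mathscr P$, and write $\K$ for its homotopy category.
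Complexes are indexed homologically, and all differentials are denoted by
$\partial$. As in \cite{BJO}, a complex $C$ is \emph{totally acyclic} if
$\Hom_{\mathscr P}(P,C)$ and $\Hom_{\mathscr P}(C,P)$ are exact for every
$P \in \mathscr P$, and \emph{eventually acyclic} if each
$\Hom_{\mathscr P}(P,C)$ is exact in almost all degrees. We need four
triangulated subcategories of $\K$, each taken up to isomorphism:
\begin{align*}
\Ktac & = \{ C \mid C \text{ is totally acyclic} \}, \\
\Kmb & = \{ C \mid C \text{ is eventually acyclic and } C_n = 0
          \text{ for } n \ll 0 \}, \\
\Kb & = \{ C \mid C_n = 0 \text{ for } |n| \gg 0 \}, \\
\K^+ & = \{ C \mid C_n = 0 \text{ for } n \gg 0 \}.
\end{align*}
The \emph{brutal truncation} $\beta_{\ge n}(C)$ is the quotient complex of $C$
obtained by deleting the terms of degree less than $n$.

We use two basic facts on the Verdier quotient of a triangulated category
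$\mathcal T$ by a triangulated subcategory $\mathcal N$
(cf.\ \cite[Section 2.1]{Neeman}).
\begin{enumerate}
\item[(V1)] Each morphism in $\mathcal T/\mathcal N$ can be written in the form
$fs^{-1}$, and also in the form $s^{-1}f$, where $f$ and $s$ are morphisms in
$\mathcal T$ and the cone of $s$ lies in $\mathcal N$.
\item[(V2)] A morphism of $\mathcal T$ vanishes in $\mathcal T/\mathcal N$ if
and only if it factors through an object of $\mathcal N$.
\end{enumerate}
Our arguments take place in the quotient
$$\Q \stackrel{\text{def}}{=} \K/\K^+.$$
The following lemma places both the source and the target of $\beta$ inside
$\Q$. Its two parts are instances of Verdier's criteria for full faithfulness,
and the induction in (a) is the usual one, found also in \cite[Lemma 2.1]{BJO}.
For closely related results on quotients of homotopy categories, see
\cite{IKM, ZhouZimmermann, ChenWang}.

\begin{lemma}\label{quotient}
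\begin{enumerate}
\item[(a)] For $T \in \Ktac$ and $X \in \K$, the natural map
$\Hom_{\K}(T,X) \to \Hom_{\Q}(T,X)$ is bijective.
\item[(b)] The natural triangle functor $\iota \colon \Kmb/\Kb \to \Q$ is fully
faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every chain map $g \colon T \to Y$ with $Y \in \K^+$ is nullhomotopic.
Indeed, we construct $h_i \colon T_i \to Y_{i+1}$ by descending induction,
starting with $h_i = 0$ for $i \gg 0$. If
$g_{i+1} = \partial h_{i+1} + h_i \partial$, then
$(g_i - \partial h_i)\partial = 0$, and the exactness of
$\Hom_{\mathscr P}(T,Y_i)$ provides $h_{i-1}$ with
$g_i = \partial h_i + h_{i-1}\partial$.

Injectivity now follows from (V2). If $s \colon Z \to T$ has its cone in $\K^+$,
then the map from $T$ to this cone is zero, so $s$ has a right inverse $t$ in
$\K$. Hence $fs^{-1} = ft$ in $\Q$ for every $f \colon Z \to X$, and
surjectivity follows from (V1).

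(b) Every chain map $Y \to X$ with $Y \in \K^+$ and $X \in \Kmb$ factors through
a bounded complex, namely $\beta_{\ge n}(Y)$ for $n \ll 0$. By (V1) and (V2),
the functor $\iota$ is therefore faithful.

Now let $s^{-1}f \colon X' \to X$ be a morphism in $\Q$ between objects of
$\Kmb$, where $s$ lies in a triangle $Y \to X \xrightarrow{s} Z \to \Sigma Y$
with $Y \in \K^+$. Factor $Y \to X$ through some $B \in \Kb$, and form a
triangle $B \to X \xrightarrow{u} Z' \to \Sigma B$ in $\Kmb$. The composite
$Y \to X \to Z'$ is zero, so $u = ts$ for some $t \colon Z \to Z'$. Then
$s^{-1}f = u^{-1}(tf)$, which is in the image of $\iota$.
\end{proof}

\section{The truncation functor}\label{functor}

The first result is now a formality.

\begin{theorem}\label{truncation}
For every additive category $\mathscr P$, the assignment
$T \mapsto \beta_{\ge 0}(T)$ defines a fully faithful triangle functor
$\beta \colon \Ktac \to \Kmb/\Kb$.
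\end{theorem}

\begin{proof}
The projection $\pi_T \colon T \to \beta_{\ge 0}(T)$ is degreewise split with
kernel in $\K^+$, hence invertible in $\Q$. For a chain map $f \colon T \to T'$
we have $\beta_{\ge 0}(f) = \pi_{T'} f \pi_T^{-1}$ in $\Q$. Since $\iota$ is
faithful, it follows that $\beta$ is a well defined functor, and $\iota\beta$ is
isomorphic to the quotient functor $\Ktac \to \Q$. By Lemma \ref{quotient}, both
this functor and $\iota$ are fully faithful triangle functors. Hence so is
$\beta$.
\end{proof}

From now on $A$ is a left Noetherian ring, and $\mathscr P = \proj A$ consists of
the finitely generated projective left modules. Thus $\Kmb/\Kb$ is the
singularity category $\Dsg(A)$, in which we identify a finitely generated module
with its projective resolution. We write $\langle \Image \beta \rangle$ for the
essential image of $\beta$, and $(-)^*$ for $\Hom_A(-,A)$, on both left and
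right modules. A complex $T$ in $\proj A$ is totally acyclic exactly when $T$
and $T^*$ are exact.

The module $L$ in the next result is a hull of finite projective dimension in
the sense of Auslander and Buchweitz (cf.\ \cite{AuslanderBuchweitz}). Here it
is read off directly from a mapping cone.

\begin{proposition}\label{hull}
Let $M$ be a finitely generated left module in $\langle \Image \beta \rangle$.
Then there is an integer $d \ge 0$ with $\Ext_A^i(M,A) = 0$ for all $i > d$. For
every such $d$, the module $M$ embeds in a module $L$ with $\pd L \le d$.
\end{proposition}

\begin{proof}
In $\Q$, the projective resolution $P$ of $M$ is isomorphic to a totally acyclic
complex $T$. By Lemma \ref{quotient}(a), the isomorphism is given by a chain map
$T \to P$; let $C$ be its cone. Since $T$ and $T^*$ are exact, the maps
$P \to C$ and $C^* \to P^*$ are quasi-isomorphisms. Therefore $\beta_{\ge 0}(C)$
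is a projective resolution of
$$L \stackrel{\text{def}}{=} \Coker (C_1 \to C_0) \supseteq \Ho_0(C) \cong M,$$
and $\Ext_A^i(L,A) \cong \Ext_A^i(M,A)$ for $i \ge 1$.

As $C$ is zero in $\Q$, its identity is homotopic to a map which vanishes in
high degrees, by (V2). Hence the functor $\Ext_A^i(L,-)$ is zero for $i \gg 0$.
Thus $p = \pd L$ is finite, and the first claim follows. If $p \ge 1$, then
$\Ext_A^p(L,A) \neq 0$, since otherwise the last differential in a length $p$
resolution of $L$ by finitely generated projectives would split. This gives
$p \le d$.
\end{proof}

We can now prove the main result. By an \emph{Artin} ring we mean one that is
Artin on both sides, and by a \emph{Gorenstein} ring a two-sided Noetherian ring
with finite selfinjective dimension on both sides. Recall that by Baer's
criterion, a module has injective dimension at most $d$ as soon as
$\Ext^{d+1}$ into it vanishes on all finitely generated modules.

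\begin{theorem}\label{Gorenstein}
An Artin ring or commutative Noetherian local ring $A$ is Gorenstein if and only
if the functor
$$\beta \colon \Ktac(\proj A) \to \Dsg(A)$$
is dense.
\end{theorem}

\begin{proof}
Assume that $\beta$ is dense, and let $\rad$ be the radical of $A$. Proposition
\ref{hull} gives $d \ge 0$ with $\Ext_A^i(A/\rad,A) = 0$ for $i > d$. By
induction on length,
\begin{equation}\label{vanishing}
\Ext_A^i(M,A) = 0 \quad \text{for all $i > d$ and all left modules $M$ of finite
length.} \tag{$\dagger$}
\end{equation}
By the proposition again, each such $M$ embeds in a module of projective
dimension at most $d$.

Let $N$ be a finitely generated right module, and $F$ a resolution of $N$ by
finitely generated projectives. With $W = \Coker(F_d^* \to F_{d+1}^*)$, there is
an exact sequence of finitely generated left modules
$$0 \to \Ext_{A^{\rm op}}^{d+1}(N,A) \to W \xrightarrow{\delta} F_{d+2}^*.$$
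If $L$ is a left module with $\pd L \le d$, then $\Tor^A_{d+1}(N,L) = 0$, so the
complex $\Hom_A(F^*,L) \cong F \otimes_A L$ is exact in degree $d+1$. This says
that every map $W \to L$ factors through $\delta$. Applying it to embeddings of
the finite length modules $W/\rad^k W$, we obtain
$$\Ext_{A^{\rm op}}^{d+1}(N,A) \subseteq \bigcap_{k \ge 1} \rad^k W = 0,$$
where the equality holds by the nilpotence of $\rad$ or by Krull's intersection
theorem. The right selfinjective dimension of $A$ is thus at most $d$. So is the
left one: trivially if $A$ is commutative, and by \eqref{vanishing} if $A$ is
Artin.

For the converse we use the classical splicing construction
(cf.\ \cite{Buchweitz}). Let $A$ be Gorenstein, and $X \in \Kmb$. In high degrees
$X$ is a shifted projective resolution, and the left selfinjective dimension is
finite, so there is an $n$ such that $X^*$ is exact at $X_i^*$ for all $i > n$.
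Resolving the kernel of $X_n^* \to X_{n+1}^*$, we get an exact complex
$$U \colon \quad \cdots \to G_1 \to G_0 \to X_n^* \to X_{n+1}^* \to \cdots$$
of finitely generated projective right modules. For every $j \ge 1$, each
homology group of $U^*$ has the form $\Ext^j_{A^{\rm op}}(N,A)$, with $N$ the
cokernel of a differential in $U$. Taking $j$ larger than the right
selfinjective dimension, we see that $U^*$ is exact. Thus $T = U^*$ is totally
acyclic, and it agrees with $X$ in degrees $\ge n$. Consequently
$X \cong \beta_{\ge n}(T) \cong \beta(T)$ in $\Dsg(A)$.
\end{proof}

\section{The defect category}\label{defect}

By Theorem \ref{truncation}, the subcategory $\langle \Image \beta \rangle$ of
$\Dsg(A)$ is triangulated. The \emph{Gorenstein defect category} introduced in
\cite{BJO} is
$$\DG(A) \stackrel{\text{def}}{=} \Dsg(A)/\langle \Image \beta \rangle.$$
The above proof also yields \cite[Theorem 4.1]{BJO}, and for this we do not need
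to know that $\langle \Image \beta \rangle$ is closed under direct summands.

\begin{theorem}
An Artin ring or commutative Noetherian local ring $A$ is Gorenstein if and only
if $\DG(A) = 0$.
\end{theorem}

\begin{proof}
If $A$ is Gorenstein, then $\beta$ is dense and the quotient vanishes. Assume
that $\DG(A) = 0$, and let $M$ be a finitely generated left module with first
syzygy $\Omega M$. By (V2), some object $M \oplus X$ lies in
$\langle \Image \beta \rangle$. So does the cone $M \oplus \Sigma M$ of its
endomorphism $0 \oplus 1$, and hence also the shift $\Omega M \oplus M$ of this
cone. The conclusions of Proposition \ref{hull} for $\Omega M \oplus M$ imply
those for $M$. These were the only consequences of density used in the proof of
Theorem \ref{Gorenstein}.
\end{proof}

Our final example, a standard triangular matrix construction, is not needed for
the proofs. It shows that a duality between left and right modules may fail to
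exist even when $\beta$ is dense.

\begin{example}
Cohn constructed division rings $D \subseteq E$ such that $E$ has finite
dimension as a right $D$-space and infinite dimension as a left $D$-space
(cf.\ \cite[Section 5.9]{Cohn}). The ring
$$A = \begin{pmatrix} E & E \\ 0 & D \end{pmatrix}$$
has finite length on both sides. Its radical is a projective left module, so its
global dimension is one. Therefore $\Dsg(A) = 0$ and $\beta$ is dense.

The left module of columns
$\left( \begin{smallmatrix} E \\ E \end{smallmatrix} \right)$ is an essential
extension of the simple module
$S = \left( \begin{smallmatrix} E \\ 0 \end{smallmatrix} \right)$, and the
quotient is the left $D$-space $E$, of infinite length. Hence the injective
envelope of $S$ is not finitely generated. However, a duality between the
finitely generated left and right modules would force all indecomposable
injective left modules to be finitely generated (cf.\ \cite{Azumaya}).
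\end{example}

\end{document}
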